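\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}

\title{The Circlet Inequalities: A Short Proof by Antipodal Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circlet inequalities of Gutekunst and Williamson \cite{GW23} define facets of the symmetric Traveling Salesman Problem (TSP) polytope on $n$ cities whenever $4$ divides $n$. The original proof of their validity contracts a minimal counterexample and relies on extensive casework. We give a direct proof. Once certain cities of a tour are moved to their antipodes, the left side of the inequality becomes the length of a closed walk through at least $n/2$ vertices of an $n$-cycle, and every such walk has length at least $n-2$. Reversing the construction produces, from a single formula, the tight tours which show that the inequality is facet-defining.
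\end{abstract}

\section{Introduction and Outline}

The symmetric Traveling Salesman Problem (TSP) asks for a cheapest Hamiltonian cycle, or \emph{tour}, in the complete graph $K_n$ with vertex set $[n]=\{1,\dots,n\}$. Polyhedral approaches to it study
$$STSP(n)=\text{conv}\{\chi_H : H \text{ is a tour of } K_n\},$$
where $\chi_H$ is the edge-incidence vector of $H$. A linear inequality is \emph{valid} if it holds throughout $STSP(n)$. It is \emph{facet-defining} if, in addition, the face on which it is tight has dimension one less than that of $STSP(n)$.

This paper concerns inequalities with circulant symmetry. Place the vertices in order around a circle, and call
$$\ell_{u,v}=\min\{|u-v|,\ n-|u-v|\}$$
the \emph{length} of the edge $\{u,v\}$. For $x\in STSP(n)$, write $t_i$ for the sum of $x_e$ over the edges $e$ of length $i$. When $4\mid n$ and $d=n/2$, the \emph{circlet inequality} is
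\begin{equation}\label{eq:main}
\sum_{i=1}^d c_it_i\ \geq\ n-2, \hspace{10mm} c_i=\begin{cases} i, & i \text{ odd}\\ d-i, & i\text{ even.}\end{cases}
\end{equation}
The other circlet inequalities arise from this one by permuting the vertices.

Gutekunst and Williamson \cite{GW23} prove that Inequality (\ref{eq:main}) is valid and facet-defining. Most of their work goes into validity. They show that a counterexample must have three edges of length $1$ or $d$ inside some four-vertex ``window,'' and that contracting this window gives a smaller counterexample. Tracking the cost through the contraction takes an appendix of casework, followed by a separate parity argument for four exceptional cases.

Our proof uses neither induction nor contraction. It rests on the observation that moving one end of an edge to the opposite point of the circle changes its length from $i$ to $d-i$. Along any tour we can choose which vertices to move so that this happens to precisely the edges of even length. Every coefficient in (\ref{eq:main}) then becomes an ordinary distance on the circle, and $n-2=2(d-1)$ is the length of a round trip along $d$ consecutive points.

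\subsection{Outline}

Section \ref{sec:back} describes earlier work; nothing in it is needed for the proofs. In Section \ref{sec:mainpf} we prove Theorem \ref{thm:main}, that Inequality (\ref{eq:main}) is valid. In Section \ref{sec:facet} we run the same construction backwards to prove Theorem \ref{thm:facet}, that it is facet-defining. Both hold for every $n$ divisible by $4$, as in \cite{GW23}.

\section{Background}\label{sec:back}

\subsection{Circulant TSP}

In Circulant TSP, the cost of an edge is a function of its length. Gutekunst and Williamson \cite{GW19} showed that the subtour LP has integrality gap $2$ on such instances, and they conjectured Inequality (\ref{eq:main}) as a means of cutting off the fractional solutions behind their lower bound. Besides proving that conjecture, their later paper \cite{GW23} computes the strength of the inequality in the sense of Goemans \cite{Goe95} and compares it with the crown inequalities of Naddef and Rinaldi \cite{NR92}. We do not revisit that computation. Gutekunst \cite{Gut25} has since studied the projection of $STSP(n)$ onto $(t_1,\dots,t_d)$. We know of no proof of the circlet inequalities subsequent to \cite{GW23}.

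\subsection{Longest Tours}

The closest other work concerns longest tours, although the connection does not seem to have been noted. Since $d$ is even, adding $d$ to every odd label (mod $n$) permutes the vertices. This permutation preserves even lengths and turns an odd length $i$ into $d-i$, so the coefficient of each edge in (\ref{eq:main}) is $d$ minus its new length. The validity of (\ref{eq:main}) is therefore equivalent to that of
\begin{equation}\label{eq:long}
\sum_{i=1}^d i\,t_i\ \leq\ \frac{n^2}{2}-n+2.
\end{equation}
The maximum of the left side over all tours is known as the \emph{upper Hamiltonian number} of the $n$-cycle. Kr\'al', Tong, and Zhu \cite{KTZ06} determined all values that this sum takes on tours, so the bound (\ref{eq:long}) is not new, and validity could be deduced from their theorem by the relabeling above. We do not use their theorem. We have not compared our argument with their proof, and we claim no priority for it as a proof of (\ref{eq:long}).

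Quintas and Supnick \cite{QS65} treated the Euclidean counterpart, longest tours through an even number of points in convex position. The idea of exchanging long and short edges by sending one side of a bipartition to its antipodes also has a precedent. Barvinok, Fekete, Johnson, Tamir, Woeginger, and Woodroofe \cite{BFJ03} use it on a sphere to show that the Euclidean Maximum TSP is NP-hard in three dimensions.

\section{Theorem \ref{thm:main}}\label{sec:mainpf}

\subsection{Preliminaries: Notation and a Lemma}

From now on $n=2d$ with $d\geq 2$ even, and vertex labels are read mod $n$. Let $C_n$ be the cycle formed by the edges of length $1$, so that $\ell_{u,v}$ is the distance between $u$ and $v$ in $C_n$ (with $\ell_{u,u}=0$). The \emph{cost} of the edge $\{u,v\}$ is $c_{u,v}:=c_{\ell_{u,v}}$. At $x=\chi_H$, the left side of (\ref{eq:main}) is the total cost of $H$.

\begin{thm}[Gutekunst and Williamson \cite{GW23}]\label{thm:main}
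If $4\mid n$, then every $x\in STSP(n)$ satisfies Inequality (\ref{eq:main}).
\end{thm}

We will move a vertex to its antipode when its label and its position in the tour differ in parity. For a position $i$ and a vertex $v$, define the \emph{flip}
$$\phi_i(v)=\begin{cases} v, & v-i \text{ even}\\ v+d, & v-i\text{ odd.}\end{cases}$$

\begin{lm}\label{lm:flip}
For every edge $\{u,v\}$ and every integer $i$,
$$c_{u,v}=\ell_{\phi_i(u),\,\phi_{i+1}(v)}.$$
\end{lm}

\begin{proof}
Since $n$ is even, $\ell_{u,v}$ has the parity of $u-v$. If it is odd, then $u-i$ and $v-(i+1)$ have the same parity. Both ends move or neither does, and their distance remains $\ell_{u,v}$. If it is even, then exactly one end moves, and their distance becomes $d-\ell_{u,v}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
By convexity it suffices to consider a tour $H=(v_1,\dots,v_n)$. Set $w_i=\phi_i(v_i)$, reading positions mod $n$; this is consistent because $n$ is even. Join each $w_i$ to $w_{i+1}$ by a shortest path in $C_n$. This gives a closed walk $W$ whose length, by Lemma \ref{lm:flip}, equals the cost of $H$. A vertex $w$ can equal $w_i$ only if $v_i\in\{w,w+d\}$, and hence for at most two positions $i$. So $W$ visits at least $d$ distinct vertices.

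If $W$ uses every edge of $C_n$, its length is at least $n$. Otherwise $W$ lies in the path obtained by deleting an unused edge from $C_n$. The two outermost vertices it visits are at least $d-1$ apart along this path, and $W$ goes from one to the other and back. Its length is therefore at least $2(d-1)=n-2$.
\end{proof}

Table \ref{tab:ex} shows the construction on a tour for which equality holds.

\begin{table}[h!]
\centering
\begin{tabular}{l|cccccccccccc}
position $i$ & 1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
tour $v_i$ & 1&7&8&2&3&4&5&6&12&11&10&9\\
after flipping, $w_i$ & 1&1&2&2&3&4&5&6&6&5&4&3\\ \hline
length of $\{v_i,v_{i+1}\}$ & 6&1&6&1&1&1&1&6&1&1&1&4\\
cost of $\{v_i,v_{i+1}\}$ & 0&1&0&1&1&1&1&0&1&1&1&2
\end{tabular}
\caption{A tour of cost $10$ for $n=12$. Each cost is the distance from $w_i$ to $w_{i+1}$, and the walk runs from $1$ to $6$ and back.}\label{tab:ex}
\end{table}

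\section{Inequality (\ref{eq:main}) is Facet-Defining}\label{sec:facet}

The proof above indicates how to find tight tours: start with a walk from $1$ to $d$ and back, and undo the flips. Up to rotation and reflection, the tours we obtain are those of Gutekunst and Williamson \cite{GW23}, and the idea of distinguishing them by their one expensive edge is also theirs. The flips let one formula replace their three constructions.

\begin{thm}[Gutekunst and Williamson \cite{GW23}]\label{thm:facet}
If $4\mid n$, then Inequality (\ref{eq:main}) defines a facet of $STSP(n)$.
\end{thm}

\begin{proof}
The $n$ degree equations of $K_n$ are linearly independent, so $\dim STSP(n)\leq \binom n2-n=n(n-3)/2$. The face defined by (\ref{eq:main}) is proper, since the tour $(1,2,\dots,n)$ costs $n$. It thus suffices to find $n(n-3)/2$ tours of cost $n-2$ with linearly independent incidence vectors.

For $1\leq k\leq d-1$, consider the sequence
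$$(w_1,\dots,w_n)=(\underbrace{1,1,\ 2,2,\ \dots,\ k,k}_{2k},\ \underbrace{k+1,\dots,d}_{d-k},\ \underbrace{d,\dots,k+1}_{d-k}),$$
and set $v_i=\phi_i(w_i)$. Each $j\in[d]$ appears at one odd and one even position, so one copy becomes $j$ and the other becomes $j+d$. Hence $H_k:=(v_1,\dots,v_n)$ is a tour. (Table \ref{tab:ex} shows $H_2$.) Because $d$ is even, $\phi_i$ preserves parity and is its own inverse. Thus $\phi_i(v_i)=w_i$, and Lemma \ref{lm:flip} gives
$$c_{v_i,v_{i+1}}=|w_i-w_{i+1}|.$$
Read cyclically, the sequence rises monotonically from $1$ to $d$ and falls monotonically back, so $H_k$ costs $2(d-1)=n-2$. Its closing edge $\{v_n,v_1\}$ costs $k$, and each of its other edges costs $0$ or $1$.

Let $H_k+r$ be the tour obtained by adding $r$ to every label of $H_k$; this preserves all edge costs. We take the tours
$$H_k+r\quad(2\leq k\leq d-1,\ r\in[n]) \qquad\text{and}\qquad H_1+r\quad (r\in[d]).$$
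This list has $n(d-2)+d=n(n-3)/2$ members. Suppose that a linear combination of their incidence vectors vanishes.

\begin{itemize}
\item For $k\geq 2$, the closing edge of $H_k$ has nonzero cost, so its length is not $d$ and its $n$ rotations are distinct. The edge of cost $k$ in $H_k+r$ therefore belongs to no other member of the list, and the coefficient of $H_k+r$ is zero.

\item The tour $H_1=(1,d+1,d+2,\dots,n,d,d-1,\dots,2)$ contains every edge of length $1$ except $\{n,1\}$ and $\{d,d+1\}$. So for $r,s\in[d]$, the tour $H_1+r$ contains $\{s,s+1\}$ exactly when $r\neq s$. Let $\lambda_r$ be its coefficient and let $\Lambda=\sum_{r=1}^d\lambda_r$. The edge $\{s,s+1\}$ gives $\lambda_s=\Lambda$ for each $s\in[d]$. Summing yields $\Lambda=d\Lambda$, so $\Lambda=0$ and every $\lambda_s$ is zero.\footnote{At this step the arXiv version of \cite{GW23} appeals to an edge of length $d$ used by only one of the remaining tours. Each edge of length $d$ lies in two of them, which is why we use the edges of length $1$.}
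\end{itemize}
The incidence vectors are therefore linearly independent.
\end{proof}

\section{Conclusions}

The alternating coefficients of the circlet inequality are distances on a circle, measured after flipping those vertices whose label and position differ in parity. This one identity accounts for both the lower bound $n-2$ and the tours that attain it.

The flips depend on the tour, and the whole argument takes place after a labeling of the vertices has been fixed. It therefore leaves open the separation question of Gutekunst and Williamson \cite{GW23}: is there an efficient way to find a labeling, when one exists, under which a given subtour LP solution violates Inequality (\ref{eq:main})?

\end{document}
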